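\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{mcor}{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\oo}{\omega}
\newcommand{\setm}{\setminus}

\begin{document}

\title[Monochromatic sumsets via random reals]{A short proof that the reals can have infinite monochromatic sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Komj\'ath, Leader, Russell, Shelah, Soukup and Vidny\'anszky used a large cardinal to show that, consistently, every finite colouring of $\mb R$ is constant on $X+X$ for some infinite $X$. Zhang removed the large cardinal by means of a higher-dimensional $\Delta$-system lemma. We give a short proof in the random real model, using only Ramsey's theorem, a counting argument and linearity of expectation. The method also shows that the conclusion holds if the continuum is real-valued measurable.
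\end{abstract}

\maketitle

\section{Introduction}

By Ramsey's theorem, every finite colouring of $\mb N$ admits an infinite set $X$ whose sums $x+y$ with $x\neq y$ share one colour. The doubles $2x$ are much harder to control. J. Owings \cite{owings} asked whether, for two colours, all of $X+X=\{x+y:x,y\in X\}$ can be made monochromatic. N. Hindman \cite{hindman} gave a counterexample with three colours, and a recent preprint \cite{huang} answers the original question positively. For the reals, the size of the continuum matters.

\begin{thm}[Hindman, Leader and Strauss \cite{HLS}]\label{thm:HLS}
If $2^{\aleph_0}<\aleph_\oo$, then some finite colouring of $\mb R$ admits no infinite $X$ with $X+X$ monochromatic.
\end{thm}

For a set $K$, write $N(K)=\bigoplus_K\mb N$. We view its elements as finite formal sums of points of $K$ with coefficients in $\mb N=\{0,1,\dots\}$. This note gives a new proof of the following result.

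\begin{mthm}
If ZFC is consistent, then so is ZFC together with the following statement: for every $r<\oo$ and every $c:N(2^{\aleph_0})\to r$, some infinite $X\subseteq N(2^{\aleph_0})$ has $X+X$ monochromatic. Indeed, the statement holds after adding $\beth_\oo$ random reals to any model of ZFC.
\end{mthm}

The consistency of this statement is due to P. Komj\'ath, I. Leader, P. A. Russell, S. Shelah, D. T. Soukup and Z. Vidny\'anszky \cite{six}, who assumed an $\oo_1$-Erd\H os cardinal. They start from a consistent canonization theorem of Shelah and analyse the branching patterns of tuples in $2^\oo$. J. Zhang \cite{zhang} then showed that adding $\beth_\oo$ Cohen reals is enough. His proof, the simplest earlier one known to us, applies a higher-dimensional $\Delta$-system lemma to the supports of a name for the colouring, and then amalgamates copies of forcing conditions. C. Lambie-Hanson \cite{LH,LHnote} improved the bound for each fixed $r$ by using another such lemma.

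Our proof needs no canonization theorem, no $\Delta$-systems and no amalgamation. We regard a name as a random colouring and keep only its finite-dimensional \emph{distributions}. These are finite lists of reals in the ground model, so counting produces points that are imitated, in distribution, by other points. A computation of an expectation turns imitation in distribution into actual imitation in the extension. This passage through distributions is our contribution. The final step, from such points to a sumset, follows \cite{LR,six,zhang}, and we prove it in full.

A Hamel basis identifies $N(2^{\aleph_0})$ with a subsemigroup of $\mb R$, which gives the following.

\begin{mcor}
After adding $\beth_\oo$ random reals, every finite colouring of $\mb R$ is constant on $X+X$ for some infinite $X\subseteq\mb R$.
\end{mcor}

\begin{remark}
Over a model of GCH the continuum becomes $\aleph_{\oo+1}$, the least value that Theorem \ref{thm:HLS} permits. Also, $X$ cannot be required to be uncountable, even for two colours \cite{komjath}.
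\end{remark}

It is asked in \cite[Section 3]{six} whether the conclusion holds when the continuum is real-valued measurable. We know of no earlier answer, and we give a positive one in Section \ref{sec:rvm}. That section is not needed for the Main Theorem.

Our notation follows \cite{jech}. Besides the infinite Ramsey theorem and the basics of forcing, the proof of the Main Theorem quotes one standard fact: for an infinite cardinal $\kappa$, the measure algebra of the product measure on $2^{\kappa\times\oo}$ is a complete ccc Boolean algebra which forces $2^{\aleph_0}\geq\kappa$.

\section{The proof of the Main Theorem}

In Section \ref{sec:limits} we define limit points and show that $r$ of them yield a monochromatic sumset. Section \ref{sec:count} finds limit points in the ground model, and Section \ref{sec:proof} carries them to the extension.

\subsection{Patterns and limit points}\label{sec:limits}

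We write $(s,\alpha)$ for the finite sequence $s$ followed by the point $\alpha$.

\begin{dfn}
Let $\tau$ be a function on $K^{<\oo}$ and let $A\subseteq K$. A point $\delta\in A$ is a \emph{$\tau$-limit of $A$} if for every finite sequence $s$ from $A\setm\{\delta\}$ there is $\alpha\in A\setm\{\delta\}$, not occurring in $s$, with $\tau(s,\alpha)=\tau(s,\delta)$.
\end{dfn}

Given $c:N(K)\to r$ and $s\in K^n$, the \emph{table} of $s$ is the map
$$c[s]:\{0,\dots,4\}^n\to r,\qquad z\mapsto c\Big(\sum_{i<n}z_is_i\Big).$$
There are only finitely many possible tables for each $n$. The table of a sequence determines the tables of its subsequences, by setting the other coefficients to $0$. A \emph{$c$-limit} is a limit for the function $s\mapsto c[s]$.

The next lemma is a condensed form of the last part of Zhang's proof \cite[Section 2]{zhang}, which builds on \cite{six}. The patterns of $2$'s and $4$'s in it come from Leader and Russell \cite{LR}.

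\begin{lemma}\label{lm:sumset}
If $c:N(K)\to r$ and some $A\subseteq K$ has $r$ distinct $c$-limits, then $c$ is constant on $X+X$ for some infinite $X\subseteq N(K)$.
\end{lemma}

\begin{proof}
Let the limits be $\delta_0,\dots,\delta_{r-1}$. Choose further distinct points $\alpha^l_i\in A$, for $l<r$ and $i<\oo$, in the order
$$\alpha^0_0,\dots,\alpha^{r-1}_0,\ \alpha^0_1,\dots,\alpha^{r-1}_1,\ \dots$$
so that $c[s,\alpha^l_i]=c[s,\delta_l]$, where $s$ lists the earlier $\alpha$'s and all the $\delta$'s other than $\delta_l$. Any sum of $\alpha$'s and $\delta$'s with coefficients at most $4$ then obeys the following rule.
\begin{itemize}
\item[$(*)$] If $\alpha^l_i$ is the latest $\alpha$ in the sum and $\delta_l$ does not occur, then replacing $\alpha^l_i$ by $\delta_l$ preserves the colour.
\end{itemize}

For $u=\{u(0)<\dots<u(r-1)\}\subseteq\oo$ and $k\leq r$, put
$$y_k(u)=\sum_{l<k}\big(\alpha^l_{u(l)}+\delta_l\big)+\sum_{k\leq l<r}2\delta_l .$$
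By Ramsey's theorem there are an infinite $I\subseteq\oo$ and colours $t_0,\dots,t_r$ such that $c(2y_k(u))=t_k$ for all $u\in[I]^r$ and $k\leq r$. As there are only $r$ colours, we can fix $j<k\leq r$ with $t_j=t_k$.

Take $u_0,u_1,\ldots\in[I]^r$ with the same first $j$ elements and with $\max u_m<u_n(j)$ whenever $m<n$. Then $y=y_j(u_n)$ does not depend on $n$. Define
$$x_n=\sum_{l<j}\big(\alpha^l_{u_0(l)}+\delta_l\big)+\sum_{j\leq l<k}2\alpha^l_{u_n(l)}+\sum_{k\leq l<r}2\delta_l .$$
These elements are distinct because $j<k$. Given $m\leq n$, apply $(*)$ to $x_m+x_n$, replacing $\alpha^l_{u_n(l)}$ by $\delta_l$ for $l=k-1,\dots,j$ in turn. If $m=n$, we arrive at $2y$, which has colour $t_j$. If $m<n$, we arrive at $x_m+y=2y_k(u_m)$, which has colour $t_k$. Hence $X=\{x_n:n<\oo\}$ works.
\end{proof}

\subsection{Finding limit points}\label{sec:count}

Limit points come from the classical construction of end-homogeneous sequences, due to Erd\H os and Rado \cite{ER}. As is usual for polarized partition relations, we run it on $r$ cardinals, from the largest down.

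\begin{lemma}\label{lm:count}
Let $\tau$ be a function on $(\beth_\oo)^{<\oo}$ with at most $2^{\aleph_0}$ values, and let $r<\oo$. Then some $A\subseteq\beth_\oo$ has $r$ distinct $\tau$-limits.
\end{lemma}

\begin{proof}
The \emph{type} of $\alpha$ over $B\subseteq\beth_\oo$ is the function $s\mapsto\tau(s,\alpha)$ on $B^{<\oo}$. If $|B|=\lambda<\beth_\oo$ is infinite, there are at most $2^\lambda$ types over $B$. For such a $B$, we first show that
\begin{itemize}
\item[$(**)$] there are distinct $\delta,\alpha_0,\alpha_1,\ldots\in(2^\lambda)^+\setm B$ such that each $\alpha_n$ has the same type as $\delta$ over $B\cup\{\alpha_i:i<n\}$.
\end{itemize}
Given any $\delta\in(2^\lambda)^+\setm B$, recursively let $\alpha_n\leq\delta$ be the least ordinal outside $B\cup\{\alpha_i:i<n\}$ that has the same type as $\delta$ over this set, and stop if $\alpha_n=\delta$. Each $\alpha_n$ is determined by its predecessors and a type. So, as $\delta$ varies, at most $2^\lambda$ finite sequences $(\alpha_0,\dots,\alpha_n)$ arise, and the process stops for at most $2^\lambda$ points $\delta$. Any other $\delta$ witnesses $(**)$.

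Now let $\lambda_0=\aleph_0$ and $\lambda_{l+1}=(2^{\lambda_l})^+<\beth_\oo$. For $l=r-1,\dots,0$ in turn, apply $(**)$ to
$$B_l=\lambda_l\cup A_{l+1}\cup\dots\cup A_{r-1}$$
to get $A_l=\{\delta_l\}\cup\{\alpha^l_n:n<\oo\}\subseteq\lambda_{l+1}\setm B_l$. The sets $A_l$ are disjoint, and their union $A$ satisfies $A\setm A_l\subseteq B_l$. Thus a finite sequence $s$ from $A\setm\{\delta_l\}$ lies in $B_l\cup\{\alpha^l_i:i<n\}$ for some $n$. Then $\alpha^l_n$ does not occur in $s$, and $\tau(s,\alpha^l_n)=\tau(s,\delta_l)$.
\end{proof}

\subsection{Proving the Main Theorem}\label{sec:proof}

Let $\mb B$ be a Boolean algebra with a finitely additive probability measure $\mu$. A \emph{random $r$-colouring} $\dot c$ of $N(K)$ assigns to each $x\in N(K)$ a partition of $1_{\mb B}$ into events ``$\dot c(x)=t$'', for $t<r$. The example to keep in mind is a forcing name for a colouring. Each table $\dot c[s]$ is then a random variable with finitely many values.

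\begin{lemma}\label{lm:random}
Let $\tau(s)$ be the distribution of $\dot c[s]$, and let $\delta$ be a $\tau$-limit of $A$. Let $s$ be a finite sequence from $A\setm\{\delta\}$ and let $\varepsilon>0$. Then there is a finite $T\subseteq A\setm\{\delta\}$, disjoint from $s$, such that with probability greater than $1-\varepsilon$ some $\alpha\in T$ satisfies $\dot c[s,\alpha]=\dot c[s,\delta]$.
\end{lemma}

The reason is the same as in Poincar\'e's recurrence theorem: one cannot keep seeing something new.

\begin{proof}
Since $\delta$ is a $\tau$-limit, we can choose distinct $\alpha_0,\alpha_1,\ldots\in A\setm\{\delta\}$ outside $s$ with
\begin{equation}\label{eq:law}
\tau(s,\alpha_0,\dots,\alpha_{n-1},\alpha_n)=\tau(s,\alpha_0,\dots,\alpha_{n-1},\delta)\qquad(n<\oo).
\end{equation}
Let $p_n$ be the probability that $\dot c[s,\alpha_n]$ differs from $\dot c[s,\alpha_i]$ for all $i<n$. This event can be read off from the table of $(s,\alpha_0,\dots,\alpha_n)$. So by \eqref{eq:law}, $p_n$ is also the probability that $\dot c[s,\delta]$ differs from $\dot c[s,\alpha_i]$ for all $i<n$.

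Now $p_0+\dots+p_n$ is the expected number of distinct tables among $\dot c[s,\alpha_0],\dots,\dot c[s,\alpha_n]$. This is at most $r^{5^{|s|+1}}$, whatever $n$ is. Hence $p_n<\varepsilon$ for some $n$, and we take $T=\{\alpha_i:i<n\}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
In the ground model, let $\kappa=\beth_\oo$ and let $(\mb B,\mu)$ be the measure algebra of $2^{\kappa\times\oo}$. As $\mb B$ forces $2^{\aleph_0}\geq\kappa$, it suffices to treat colourings of $N(\kappa)$. So let $r<\oo$ and let $\dot c$ be a name forced to be a map from $N(\kappa)$ to $r$.

The distribution $\tau(s)$ of $\dot c[s]$ is a finite list of reals. Hence Lemma \ref{lm:count}, applied in the ground model, gives a set $A\subseteq\kappa$ with $r$ distinct $\tau$-limits.

Each such limit $\delta$ is forced to be a $\dot c$-limit of $A$. Otherwise some nonzero $b\in\mb B$ would force a particular sequence $s$ to be a counterexample, contradicting Lemma \ref{lm:random} with $\varepsilon=\mu(b)>0$. Lemma \ref{lm:sumset}, applied in the extension, now provides $X$.
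\end{proof}

\begin{remark}
The argument for $N(\kappa)$ works for any complete Boolean algebra with a strictly positive, finitely additive probability measure. The Cohen algebra has one: extend the product measure from its dense subalgebra of clopen sets by the Hahn--Banach theorem. So we also recover Zhang's theorem on the Cohen model.
\end{remark}

\section{Real-valued measurable cardinals}\label{sec:rvm}

A measure defined on all subsets of $\kappa$ can replace both the forcing and Lemma \ref{lm:count}.

\begin{thm}\label{thm:rvm}
Suppose that $\nu$ is a countably additive probability measure, defined on all subsets of $\kappa$ and vanishing on singletons. Then every $c:N(\kappa)\to r$ with $r<\oo$ is constant on $X+X$ for some infinite $X$. In particular, the same holds for finite colourings of $\mb R$ if $2^{\aleph_0}$ is real-valued measurable.
\end{thm}

Let $J$ be a nonempty countable set of ordinals. Call $g:\kappa^J\to[0,1]$ \emph{local} if it depends on finitely many coordinates. Let $\mb Eg$ be its iterated $\nu$-integral over these coordinates, with larger coordinates integrated first. Listing superfluous coordinates does not change the value. So $\mb E$ induces a finitely additive probability measure on the algebra of subsets of $\kappa^J$ that depend on finitely many coordinates. The following is the usual argument for the theorem of Ionescu Tulcea \cite{IT}.

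\begin{clm}\label{clm:IT}
If $g_0\geq g_1\geq\cdots$ are local and $\mb Eg_n\geq 1/2$ for all $n$, then some $f\in\kappa^J$ satisfies $g_n(f)\geq1/2$ for all $n$.
\end{clm}

\begin{proof}
We use induction on the order type of $J$. If $J$ is a singleton, monotone convergence gives $\int\inf_ng_n\,d\nu\geq1/2$, so $\inf_n g_n\geq 1/2$ at some point.

Otherwise split $J$ into finitely many or $\oo$ many nonempty intervals $J_0<J_1<\cdots$ of smaller order type. For $f_0\in\kappa^{J_0}$, let $h_n(f_0)=\mb E\,g_n(f_0,\cdot)$. The functions $h_n$ are local and decreasing, and $\mb Eh_n=\mb Eg_n$ because the coordinates in $J_0$ are integrated last. By induction we can fix $f_0$ so that $\mb E\,g_n(f_0,\cdot)\geq1/2$ for all $n$. Repeat this with the functions $g_n(f_0,\cdot)$ to fix $f_1\in\kappa^{J_1}$, and so on. Each $g_n$ involves only finitely many of the intervals, so $f=\bigcup_m f_m$ works.
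\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rvm}]
Let $J=\oo\cdot r+1$. Each $f\in\kappa^J$ extends to a homomorphism $\hat f:N(J)\to N(\kappa)$. As $f$ varies, $c_f=c\circ\hat f$ is a random $r$-colouring of $N(J)$.

The distribution $\tau(s)$ of $c_f[s]$ depends only on the relations $<$ and $=$ among the entries of $s$. Hence each of the $r$ ordinals $\delta=\oo,\oo\cdot2,\dots,\oo\cdot r$ is a $\tau$-limit of $J$: given $s$, take any $\alpha<\delta$ above all the entries of $s$ that lie below $\delta$.

Enumerate the countably many pairs $(\delta,s)$, where $\delta$ is one of these ordinals and $s$ is a finite sequence from $J\setm\{\delta\}$. For the $m$-th pair, take the event given by Lemma \ref{lm:random} with $\varepsilon=2^{-m-2}$. Take also the events $f(i)\neq f(j)$ for distinct $i,j\in J$, each of which has probability $1$. List all these events in one sequence, and let $g_n$ be the indicator of the intersection of the first $n$.

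Then $\mb Eg_n\geq1/2$, so by Claim \ref{clm:IT} some $f$ lies in all the events. This $f$ is injective, and $J$ has $r$ distinct $c_f$-limits. Lemma \ref{lm:sumset} gives an infinite $Y\subseteq N(J)$ with $c_f$ constant on $Y+Y$, and we take $X=\hat f[Y]$.
\end{proof}

\section{Open problems}

Lemma \ref{lm:count} relies on cardinal exponentiation, so our proof does not decide whether Theorem \ref{thm:HLS} has a converse. A positive answer to the next question, posed in \cite{six} for rational coefficients, would give one.

\begin{prob}
Does ZFC prove that every finite colouring of $N(\aleph_\oo)$ is constant on $X+X$ for some infinite $X$?
\end{prob}

We also do not know whether a chain condition can replace the measure in Section \ref{sec:proof}.

\begin{prob}
Let $\kappa=\beth_\oo$. Is it true in every ccc extension that each finite colouring of $N(\kappa)$ is constant on $X+X$ for some infinite $X$?
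\end{prob}

\end{document}
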